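\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Limit algebras and tensor algebras]{Limit algebras and tensor algebras: a short proof of the Katsoulis--Ramsey theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 46L08, 47L40}
\thanks{{\it Key words and phrases:} triangular limit algebra, tensor algebra, Fock module, tree, cocycle}

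\begin{abstract}
Katsoulis and Ramsey proved that a triangular limit algebra is a tensor algebra, up to isometric isomorphism, exactly when its fundamental relation is a tree and carries a continuous coherent cocycle with values in $\bbZ^+_0$. We give a short and direct proof. Both conditions turn out to say that the relation is generated by one partial map with open graph. The same argument applies to open partial orders in any \'etale equivalence relation.
\end{abstract}

\maketitle

\section{Introduction}

Triangular limit algebras and tensor algebras of $\ca$-correspondences are two ways of carrying the upper triangular matrices into infinite dimensions. The former are assembled from finite dimensional pieces, and their theory is due to Power \cite{Pow}, Peters, Poon and Wagner \cite{PPW1}, Muhly and Solel \cite{MS89} and others. The latter are algebras of creation operators on a Fock module. They were defined by Muhly and Solel \cite{MS98}, building on work of Pimsner \cite{Pim}.

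Katsoulis and Ramsey determined the intersection of the two classes \cite[Theorem 3.11]{KR}. It consists of the triangular limit algebras $\A$ whose fundamental relation $\R(\A)$ is a tree with a continuous coherent $\bbZ_0^+$-valued cocycle. To prove necessity, they transport the gauge action to $\A$ and grade the matrix units, using the Fej\'er kernel and the inductivity of the spectral subspaces. They then check the properties of the cocycle one at a time and deduce the tree property. For sufficiency they build a new presentation of $\A$ from finite out-forests, recognize its terms as tensor algebras by a theorem of Davidson, Paulsen and Power \cite{DPP}, and pass to the limit with their Extension Theorem \cite{KRmem}.

Our purpose is to prove this result (Theorem~\ref{main}) without that machinery. The tree and the cocycle together say that $\R(\A)$ consists of the pairs $(x,\sigma^kx)$ for a single partial map $\sigma$. If $\A$ is a tensor algebra, then the support of the correspondence supplies the graph of $\sigma$. No grading has to be constructed: triangularity rules out periodic points, so the exponent $k$ is already the cocycle. Conversely, given $\sigma$, the fibres of the Fock module are invariant subspaces for the usual matrix representation of $\A$. In a tree any two of them are nested or orthogonal, so they compute the norm of $\A$.

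Several ingredients come from earlier work. From \cite[Section 3]{KR} we keep the comparison of $\sqrt2$ with $1$, which we apply before any cocycle is available. We also keep the choice of correspondence, the factorization of matrix units, and the arguments in the last two paragraphs of the proof of Lemma~\ref{parent}. Trees in this sense originate in \cite{MS95}. Partial homeomorphisms were used to describe analytic limit algebras in \cite{PPW2,PW,DH}. The limit in Lemma~\ref{basic}(ii) is the seminorm studied by Donsig and Pitts \cite[Section 2]{DP}. Fibres of Fock modules appear in \cite{DK,Kat}, and Katsoulis and Kribs \cite{KK} used invariant copies of them to embed the tensor algebra of a graph in its $\ca$-algebra.

The last section is not needed for the main theorem. There we observe that the proof makes no real use of approximate finite dimensionality, and we extend it to \'etale equivalence relations.

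\section{Preliminaries}

Everything in this section is standard. Inner products are linear in the second variable, and algebras need not be unital.

Let $X$ be a $\ca$-correspondence over $D$, that is, a right Hilbert $D$-module with a left action of $D$ given by a $*$-homomorphism into the adjointable operators. Its Fock module is
\[
\F_X=D\oplus X\oplus X^{\otimes 2}\oplus\cdots .
\]
Write $\pi(d)$ for the left action of $d\in D$ on $\F_X$, and $t(\xi)$ for the creation operator $\zeta\mapsto\xi\otimes\zeta$, $\xi\in X$. The maps $\pi$ and $t$ are isometric and turn the module actions into operator products. As in \cite{MS98}, the \emph{tensor algebra} $\T_X^+$ is the closed algebra generated by $\pi(D)$ and $t(X)$. (In \cite{KR} the universal Toeplitz representation is used in place of $(\pi,t)$. The two definitions agree for every $X$, because $(\pi,t)$ is universal; see \cite[Theorem 3.4]{Pim} and \cite[Corollary 2.2]{FR}. We make no other use of this fact.)

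Each element of $\T_X^+$ is lower triangular on $\F_X$ with diagonal part in $\pi(D)$, so $\T_X^+\cap(\T_X^+)^*=\pi(D)$. Contractive homomorphisms between $\ca$-algebras preserve adjoints \cite[Appendix A.5]{BLM}. Hence an isometric isomorphism of $\T_X^+$ onto an operator algebra $\A$ restricts to a $*$-isomorphism of $\pi(D)$ onto $\A\cap\A^*$.

If $D=C_0(\Omega)$ and $y\in\Omega$, the \emph{fibre} $\F_y$ is the Hilbert space obtained from $\F_X$ and the semi-inner product $\sca{\cdot,\cdot}(y)$. An adjointable operator $T$ on $\F_X$ induces an operator $T_y$ on $\F_y$. The map $T\mapsto\bigoplus_yT_y$ is an injective $*$-homomorphism, so
\begin{equation}\label{fibres}
\|T\|=\sup_{y\in\Omega}\|T_y\|.
\end{equation}

Now let $\C=\overline{\bigcup_n\C_n}$ be an AF algebra, with matrix units chosen so that each matrix unit of $\C_n$ is a sum of matrix units of $\C_{n+1}$. The closed span of the diagonal ones is the canonical masa $\D=C_0(\Omega)$. A \emph{limit algebra} is an algebra $\D\subseteq\A\subseteq\C$ which is the closed span of the matrix units it contains. (Every closed algebra between $\D$ and $\C$ is of this form \cite[Theorem 4.7]{Pow}.) It is \emph{triangular} if $\A\cap\A^*=\D$.

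Regard the points of $\Omega$ as characters of $\D$. The \emph{graph} of a matrix unit $e$ is
\[
\hat e=\{(x,y)\in\Omega\times\Omega \mid x(ee^*)=1,\ y=x(e\,\cdot\,e^*)\}.
\]
The \emph{fundamental relation} $\R=\R(\A)$ is the union of the graphs of the matrix units in $\A$, and these graphs are a base for its topology. Pairs multiply by the rule $(x,y)(y,z)=(x,z)$. We write $\Delta$ for the diagonal of $\Omega\times\Omega$. For $E\subseteq\R$, we let $E^k$ be the set of products of $k$ elements of $E$, with $E^0=\Delta$.

We let $\C$ act on $\ell^2(\Omega)$, with basis $\{\eps_x\}$, so that the matrix of each matrix unit $e$ is the indicator function of $\hat e$. This representation is faithful on each $\C_n$, and therefore on $\C$. The matrix entries of $a\in\C$ are denoted by $a(x,y)$. An element of $\C$ with diagonal matrix commutes with the masa $\D$, and so belongs to $\D$.

For $(x,y)\in\R$ and all large $n$, exactly one matrix unit of $\C_n$ has $(x,y)$ in its graph. Call it $e^n_{x,y}$, and put $p^n_x=e^n_{x,x}$. If $(x,y)\in\hat e$, then $e^n_{x,y}=e\,p^n_y$ for large $n$. Thus the $e^n_{x,y}$ eventually lie in $\A$, and their graphs form a decreasing neighbourhood base at $(x,y)$.

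\begin{lemma}\label{basic}
Let $\A$ be a triangular limit algebra.
\begin{itemize}
\item[(i)] $\R$ is a partial order, $\Delta$ is clopen in $\R$, and products of open subsets of $\R$ are open.
\item[(ii)] The matrix of any $a\in\A$ vanishes off $\R$ and is continuous on $\R$. Moreover, $\lim_n\|p^n_x\,a\,p^n_y\|=|a(x,y)|$ for $(x,y)\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The identity $e^n_{x,y}e^n_{y,z}=e^n_{x,z}$ gives transitivity and the openness of products. The graph of a matrix unit either lies in $\Delta$ or misses it, so $\Delta$ is clopen. If $(x,y)$ and $(y,x)$ are in $\R$, then $e^n_{x,y}\in\A\cap\A^*=\D$ for large $n$, so $x=y$.

(ii) If $a$ is a linear combination of matrix units of $\A$, then its matrix vanishes off $\R$ and is locally constant on $\R$, and $p^n_x\,a\,p^n_y=a(x,y)e^n_{x,y}$ for large $n$. The assertions pass to norm limits, since $|a(x,y)|\le\|a\|$.
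\end{proof}

\section{Deciding when a triangular limit algebra is a tensor algebra}

Throughout this section $\A$ is a triangular limit algebra and $\R=\R(\A)$. We first recall the terms used in \cite{KR}.

\begin{definition}
The relation $\R$ is a \emph{tree} if $(x,y),(x,z)\in\R$ implies that $(y,z)\in\R$ or $(z,y)\in\R$. A map $\delta\colon\R\to\bbZ^+_0=\{0,1,2,\dots\}$ is a \emph{cocycle} if $\delta^{-1}(0)=\Delta$ and $\delta(x,z)=\delta(x,y)+\delta(y,z)$ whenever $(x,y),(y,z)\in\R$. It is \emph{coherent} if $\delta^{-1}(k)=\big(\delta^{-1}(1)\big)^k$ for all $k\ge2$.
\end{definition}

These conditions can be replaced by a single one.

\begin{definition}
A \emph{parent map} for $\R$ is a map $\sigma$ from a subset of $\Omega$ into $\Omega$ whose graph $E=\{(x,\sigma x)\}$ is an open subset of $\R\setminus\Delta$ and satisfies $\R=\bigcup_{k\ge0}E^k$.
\end{definition}

\begin{lemma}\label{parent}
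The relation $\R$ has a parent map if and only if it is a tree with a continuous coherent cocycle. There is at most one coherent cocycle on $\R$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a parent map, so that $\R$ consists of the pairs $(x,\sigma^kx)$. Of any two iterates of $x$, one is an iterate of the other, so $\R$ is a tree. If $\sigma^kx=x$ with $k\ge1$, then both $(x,\sigma x)$ and $(\sigma x,x)$ lie in $\R\setminus\Delta$, contradicting antisymmetry. Hence the iterates of any point are distinct, and
\[
\delta(x,\sigma^kx)=k
\]
is well defined. It is plainly a coherent cocycle. It is continuous because its level sets $E^k$ are open.

Conversely, let $\R$ be a tree with a continuous coherent cocycle $\delta$. Then $E=\delta^{-1}(1)$ is open, misses $\Delta$, and satisfies $\R=\bigcup_kE^k$. If $(x,y),(x,z)\in E$, we may assume that $(y,z)\in\R$. Then $\delta(y,z)=1-1=0$, so $y=z$. Thus $E$ is the graph of a parent map.

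Finally, for any coherent cocycle, $\delta(x,y)$ is the largest $k$ such that $(x,y)\in(\R\setminus\Delta)^k$. This proves uniqueness.
\end{proof}

We can now prove the first half of the characterization.

\begin{theorem}\label{necessity}
If $\A$ is isometrically isomorphic to a tensor algebra, then $\R$ has a parent map.
\end{theorem}

\begin{proof}
Use the isomorphism to identify $\A$ with $\T_X^+$. The coefficient algebra becomes $\D$, and $X$ becomes a $\D$-bimodule in $\A$ which, together with $\D$, generates $\A$. It carries a $\D$-valued inner product with $\|\xi\|^2=\|\sca{\xi,\xi}\|$. (We do not assume that this inner product is related to the adjoint of $\C$.) Put
\[
E=\{(x,y)\in\R\setminus\Delta\mid \xi(x,y)\ne0\text{ for some }\xi\in X\}.
\]
This set is open by Lemma~\ref{basic}. If $(x,y)\in\R$, then some element of $\A$ has a nonzero $(x,y)$ entry, and hence so does some product of elements of $\D\cup X$. Matrix multiplication now shows that $(x,y)\in E^k$ for some $k\geq 0$. Thus $\R=\bigcup_kE^k$.

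It remains to see that $E$ is the graph of a map. Suppose that $(x,y),(x,z)\in E$ with $y\ne z$. Choose $\xi,\eta\in X$ with $\xi(x,y)=\eta(x,z)=1$, and consider the elements
\[
u_n=p^n_x\,\xi\,p^n_y,\qquad v_n=p^n_x\,\eta\,p^n_z
\]
of $X$, with $n$ so large that $p^n_yp^n_z=0$. Row $x$ of $u_n+v_n$ has two entries equal to $1$. On the other hand $\D$ is abelian, so $\sca{u_n,v_n}\in p^n_yp^n_z\D=\{0\}$, while $\sca{u_n,u_n}\in p^n_y\D$ and $\sca{v_n,v_n}\in p^n_z\D$ have disjoint supports. Therefore
\[
\sqrt2\le\|u_n+v_n\|=\max\{\|u_n\|,\|v_n\|\}.
\]
The right side tends to $1$ by Lemma~\ref{basic}(ii), a contradiction.
\end{proof}

For the converse we compare the norms of $\A$ and $\T_X^+$ directly.

\begin{theorem}\label{sufficiency}
Let $\sigma$ be a parent map for $\R$ with graph $E$, and let $X$ consist of the elements of $\A$ whose matrices vanish off $E$. Then $X$ is a $\ca$-correspondence over $\D$ with $\sca{\xi,\eta}=\xi^*\eta$, and $\A$ is completely isometrically isomorphic to $\T_X^+$.
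\end{theorem}

\begin{proof}
Clearly $X$ is a closed $\D$-bimodule. Row $x$ of an element of $X$ can be nonzero only in column $\sigma x$. So for $\xi,\eta\in X$ the matrix of $\xi^*\eta$ is diagonal, and $\xi^*\eta\in\D$. This proves the first assertion. Let $\B$ be the algebra generated by $\D$ and $X$, without taking closure, and for $y\in\Omega$ put
\[
H_y=\ell^2\big(\{x\mid(x,y)\in\R\}\big)\subseteq\ell^2(\Omega).
\]
By transitivity, $H_y$ is invariant for $\A$.

\medskip
\noindent\textit{Claim 1: $\B$ contains every matrix unit $e$ of $\A$.}

Let $(x,y)\in\hat e$, say $y=\sigma^kx$. If $k\geq1$, then for large $n$
\[
e\,p^n_y=e^n_{x,y}=e^n_{x,\sigma x}\,e^n_{\sigma x,\sigma^2x}\cdots e^n_{\sigma^{k-1}x,y},
\]
and the factors on the right lie in $X$ because $E$ is open. If $k=0$, then $e\,p^n_y\in\D$. So the ideal $\{d\in\D\mid ed\in\B\}$ of $\D$ has no common zero on the compact support of $e^*e$. It therefore contains $e^*e$, and $e\in\B$.

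\medskip
\noindent\textit{Claim 2: There is a unitary $\F_y\to H_y$ which carries $\pi(d)_y$ to $d|_{H_y}$ and $t(\xi)_y$ to $\xi|_{H_y}$, for all $d\in\D$ and $\xi\in X$.}

Send $\zeta=\xi_1\otimes\dots\otimes\xi_k$ to $b\,\eps_y$, where $b=\xi_1\cdots\xi_k$. (For $k=0$, take $b=\zeta\in\D$.) If $\zeta$ and $\zeta'$ have the same length, then $\sca{\zeta,\zeta'}=b^*b'$, and so
\[
\sca{\zeta,\zeta'}(y)=\sca{b\,\eps_y,b'\eps_y}.
\]
If the lengths differ, both sides are zero, since $b\,\eps_y$ is supported on $\{x\mid\delta(x,y)=k\}$, where $\delta$ is the cocycle of Lemma~\ref{parent}. We obtain an isometry $\F_y\to H_y$, which intertwines the generators by its definition. By Claim 1 its range contains $\eps_x=e^n_{x,y}\eps_y$ whenever $(x,y)\in\R$, so it is onto.

\medskip
\noindent\textit{Claim 3: $\|a\|=\sup_y\big\|a|_{H_y}\big\|$ for every $a\in\A$.}

If $H_y$ and $H_z$ share a basis vector, then $y$ and $z$ are comparable because $\R$ is a tree, and one space contains the other. Otherwise they are orthogonal. Since $\eps_y\in H_y$, every finitely supported vector lies in an orthogonal sum of these invariant subspaces. The claim follows.

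\medskip
Now let $T$ be a polynomial in the operators $\pi(d)$ and $t(\xi)$, and let $a\in\B$ be the same polynomial in the elements $d$ and $\xi$. By \eqref{fibres} and Claims 2 and 3,
\[
\|T\|=\sup_y\|T_y\|=\sup_y\big\|a|_{H_y}\big\|=\|a\|.
\]
The same reasoning applies to matrices of polynomials. Hence $T\mapsto a$ is well defined and extends to a completely isometric homomorphism $\T_X^+\to\A$. It is onto by Claim 1.
\end{proof}

Lemma~\ref{parent} and Theorems~\ref{necessity} and \ref{sufficiency} together give the result.

\begin{theorem}[Katsoulis and Ramsey]\label{main}
For a triangular limit algebra $\A$, the following are equivalent.
\begin{itemize}
\item[(i)] There is a $\ca$-correspondence $X$ and an isometric isomorphism of $\T_X^+$ onto $\A$.
\item[(ii)] $\R(\A)$ is a tree and has a continuous coherent cocycle $\delta\colon\R(\A)\to\bbZ_0^+$.
\end{itemize}
In this case $\delta$ is unique, and $X$ and the isomorphism can be chosen so that the latter is completely isometric.
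\end{theorem}

\section{An extension and an application}

Let $G$ be an equivalence relation on a locally compact Hausdorff space $\Omega$, equipped with a topology making it a Hausdorff \'etale groupoid with unit space $\Omega$; see \cite{Ren}. Then $\Delta$ is clopen and products of open sets are open. The topology has a base of open \emph{bisections}, that is, open sets on which both coordinate maps are homeomorphisms onto open subsets of $\Omega$.

The functions in $C_c(G)$ act as matrices on $\ell^2(\Omega)$, and their norm closure is $\ca_r(G)$. For a function supported in a bisection, the operator norm is the supremum norm. The diagonal of an element of $\ca_r(G)$ is a uniform limit of functions in $C_c(\Omega)$, so the elements with diagonal matrix are those of $\D=C_0(\Omega)$.

Given an open partial order $\R\subseteq G$ on $\Omega$, let $\A(\R)$ be the closure of $C_c(\R)$. By antisymmetry, $\A(\R)\cap\A(\R)^*=\D$. Triangular limit algebras are the case in which $G$ is the groupoid of an AF algebra.

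\begin{theorem}\label{etale}
Theorem~\ref{main} holds for $\A(\R)$, with $\R$ as its fundamental relation. When its conditions are met, one can take for $X$ the correspondence of the topological graph with vertex space $\Omega$, edge space $E=\delta^{-1}(1)$, range map $(x,y)\mapsto x$ and source map $(x,y)\mapsto y$.
\end{theorem}

\begin{proof}
Lemma~\ref{basic}(i) and the first sentence of Lemma~\ref{basic}(ii) are clear in this setting, so Lemma~\ref{parent} is unchanged. We only have to replace the matrix units in the other two proofs.

In Theorem~\ref{necessity}, replace $p^n_x$ by a net of functions $f_x\in C_c(\Omega)$ with $0\le f_x\le1=f_x(x)$ and with supports shrinking to $x$. Let $a\in C_c(\R)$, and let $V$ be an open bisection containing $(x,y)$. The compact set $\supp a\setminus V$ is closed in $\Omega\times\Omega$ and misses $(x,y)$. So $f_xaf_y$ is eventually supported in $V$, and then
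\[
|a(x,y)|\le\|f_xaf_y\|\le\sup_V|a|.
\]
Hence $\|f_xaf_y\|\to|a(x,y)|$, and by density this holds for all $a\in\A(\R)$. Since $f_y$ and $f_z$ eventually have disjoint supports when $y\neq z$, the proof goes through.

In Theorem~\ref{sufficiency}, let $X$ be the closure of $C_c(E)$. For $\xi,\eta\in C_c(E)$ and $f,g\in\D$ we have
\[
(f\xi g)(x,y)=f(x)\xi(x,y)g(y),\qquad
(\xi^*\eta)(y)=\sum_{x:\,\sigma x=y}\overline{\xi(x,y)}\,\eta(x,y),
\]
and these are the formulas that define the graph correspondence. Let $y=\sigma^kx$ with $k\ge1$. For $1\le i\le k$, choose $\xi_i\in C_c(E)$ which is supported in a bisection and is nonzero at $(\sigma^{i-1}x,\sigma^ix)$. The set $V$ on which $b=\xi_1\cdots\xi_k$ is nonzero is an open bisection containing $(x,y)$, and $C_c(V)\subseteq b\D\subseteq\B$. Since also $C_c(\Delta)\subseteq\B$, a partition of unity gives $C_c(\R)\subseteq\B$. Thus $\B$ is dense in $\A(\R)$, and $\eps_x\in\B\eps_y$ for all $(x,y)\in\R$. These were the only uses of Claim 1.
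\end{proof}

For limit algebras, the second assertion recovers the description by a topological graph given in \cite[Theorem 5.2]{KR}.

\end{document}
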